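# Single production of vector-like quarks with large width: factorising masses and widths out of the cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for singly produced Vector-Like Quarks (VLQs) with large width are reinterpreted through reduced cross-sections. These are free of couplings, but must still be tabulated or fitted in mass and width. We show that masses and widths can be factorised as well. At leading order, the fiducial cross-section in each bin of a search is a Hermitian form $g^\dagger\hat\Sigma g$, up to an explicitly bounded error. The matrix $\hat\Sigma$ is gauge invariant and is computed once from a fixed set of reference VLQs, while the vector $g$ is known in closed form. The same matrix describes any number of VLQs, complex chiral couplings, off-diagonal widths and all interference terms. The error falls exponentially with the number of reference VLQs and controls the shift of any confidence level. A lower bound shows that this number is asymptotically minimal, including its leading constant. For resonant production, we also express the interference between two VLQs exactly in terms of the single-VLQ reduced cross-section.

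## 1 Introduction

Many extensions of the Standard Model (SM) contain heavy quarks whose two chiralities carry the same gauge charges, and usually contain several of them. At the Large Hadron Collider, single production gives access to the heaviest such states. Its rate is governed by the couplings which also generate the width, so an observable signal often lies outside the Narrow Width Approximation.

Carvalho, Moretti, O'Brien, Panizzi and Prager [1] proposed to present such searches through the factorisation $\sigma_S=C_1^2C_2^2\,\hat\sigma_S(M,\Gamma)$. They included interference with the SM for a VLQ with one coupling. They also concluded that no analogous gauge-invariant factorisation exists when topologies with different couplings interfere.

Later work has extended this approach. Refs. [2,3] write signal and interference as sums of coupling monomials, each multiplying its own function of $(M,\Gamma)$. Ref. [2] also adds approximate Next-to-Leading Order (NLO) corrections, and finds that a running width can change the line shape by more than 50%. The dependence on mass and width has been fitted with simple functions [4] or learned by a neural network [5], and the comparison with published limits has been automated [6]. There is also a generic interference template for one isolated resonance [7], and an approximate formula for nearly degenerate VLQs in pair production [8]. Reweighting [9] is more flexible, but needs either the simulated events or a response binned in every relevant kinematic variable.

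To our knowledge, none of these methods provides a finite set of numbers which covers a continuum of masses and widths, and several interfering VLQs, with a guaranteed error. We construct such a set and determine how many reference VLQs it requires.

The mathematical ingredients have precedents. Linearity in a spectral representation was used for broad resonances in Ref. [10]. The identity (11) below is classical rational interpolation [11], which also underlies low-rank approximations of the Cauchy kernel [12]. In particular, Moussa proved an optimality theorem for that kernel on separated real domains. Our lower bound uses the Borsuk–Ulam method of Ref. [13].

Section 2 derives the parameterisation and its error. Section 3.1 chooses the reference VLQs, and Section 3.2 turns the error into a statement on confidence levels. Section 3.3 treats resonant production and proves the lower bound. All results are analytical.

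## 2 Model-independent parameterisation of masses, widths and couplings

Let $Q$ be a column of any number of VLQs of a given charge, with

$$
\mathcal L=\bar Q\,(\Pi-\mathsf mP_R-\tilde{\mathsf m}P_L)\,Q+\sum_r\left(\bar Q\,c_rJ_r+\bar J_r\,c_r^\dagger Q\right),\qquad \Pi=i\gamma\cdot D. \tag{1}
$$

Here $D$ contains the gluon and the photon. The $J_r$ are the SM operators $\gamma\cdot W\,q_{L,R}$, $\gamma\cdot Z\,q_{L,R}$ and $Hq_{L,R}$, and the $c_r$ are columns of complex couplings. Widths, including off-diagonal ones, are described by $\tilde{\mathsf m}\neq\mathsf m^\dagger$. For one VLQ in the complex-mass scheme [14], $\mathsf m=\tilde{\mathsf m}=\sqrt\mu$ with $\mu=M^2-iM\Gamma$. VLQs of other charges add terms of the same form.

We work at tree level, with processes whose signal diagrams contain one VLQ line, to which nothing but at most one gluon attaches between the two mixing vertices. This covers all the 5-Flavour Scheme (5FS) topologies of Ref. [1]. It also covers the 4-Flavour Scheme (4FS) processes $qg\to Vq\bar qq$ of Refs. [2,3], with $V=W,Z,H$. In the latter, a quark line has at most three vertices. If it has three, one belongs to the external gluon, which cannot change flavour.

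**Linearity and gauge invariance.** Put $\hat m=\mathsf mP_R+\tilde{\mathsf m}P_L$ and $\hat m'=\mathsf mP_L+\tilde{\mathsf m}P_R$. Since $\Pi\hat m'=\hat m\Pi$,

$$
(\Pi-\hat m)^{-1}=(\Pi+\hat m')(\Pi^2-\hat m\hat m')^{-1}.
$$

Each $J_r$ has definite chirality, so integrating out $Q$ gives

$$
\mathcal L_{\rm eff}=-\sum_{p=(r,s)}\bar J_r\,\Pi^{e_p}F_p(\Pi^2)\,J_s,\qquad F_p(x)=u_p^\dagger(x-\mathsf M_p)^{-1}v_p. \tag{2}
$$

Here $v_p=c_s$, and $\mathsf M_p$ is $\mathsf m\tilde{\mathsf m}$ or $\tilde{\mathsf m}\mathsf m$. If $J_r$ and $J_s$ have equal chirality, $e_p=1$ and $u_p=c_r$. Otherwise $e_p=0$, and $u_p^\dagger$ is $c_r^\dagger\mathsf m$ or $c_r^\dagger\tilde{\mathsf m}$.

We assume that all eigenstates have positive width. Then

$$
F_p(x)=\int d\lambda_p(\mu)\,R_\mu(x),\qquad R_\mu(x)=\frac1{x-\mu}, \tag{3}
$$

where $\lambda_p$ is a finite complex measure with compact support in ${\rm Im}\,\mu<0$. For diagonalisable $\mathsf M_p$ it consists of residues $w_{pa}$ at the poles $\mu_a$. Otherwise Cauchy's formula supplies a measure on a contour. Any other line shape of the form (3) is equally allowed.

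Each term of Eq. (2) is invariant under colour and electromagnetism, whatever $F_p$ is. Dressing the SM fields with the Goldstone matrix makes it invariant under the full SM group, with Eq. (2) as its unitary-gauge form [15]. The on-shell amplitude $\mathcal A_p[F]$ with one insertion of this operator is therefore gauge independent, separately for every $p$ and every $F$. Grouping diagrams by operator thus avoids the obstruction raised in Ref. [1].

To first order in the gluon field, $R_\mu(\Pi^2)$ produces the factor $-R_\mu(x)R_\mu(x')=R_\mu[x,x']$, where $F[x,x']=(F(x)-F(x'))/(x-x')$. The full amplitude is therefore

$$
\mathcal A=\mathcal A_0+\sum_p\mathcal A_p[F_p],\qquad 
\mathcal A_p[F]=\sum_cN_{pc}\,F(x_c)+\sum_dN'_{pd}\,F[x_d,x'_d]. \tag{4}
$$

Here $\mathcal A_0$ is the SM amplitude, and the $x$'s are the real, timelike or spacelike, virtualities of the VLQ line. The numerators depend on the phase-space point $\Phi$ but not on the VLQ parameters. If mixing rescales SM vertices, at fixed SM masses and widths, one splits $\mathcal A_0$ and $\mathcal A_p$ further by monomials in the rescaling factors.

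In the 5FS topologies the second sum can be absorbed into the first without creating singularities. One virtuality is the squared mass of a quark–boson pair, and so is at least $m_V^2$. The other is $(p_1-p_V)^2$, with $p_1$ a massless incoming momentum. In light-cone components it equals $-(p_1^+-p_V^+)p_V^--p_{V,T}^2\le0$. Hence $|x_d-x'_d|\ge m_V^2$.

**The selection.** The fiducial cross-section in bin $k$ is

$$
\sigma_k=\|\mathcal A\|_k^2\equiv\int d\Phi\;\mathcal A^\dagger E_k\,\mathcal A,\qquad \|\cdot\|^2\equiv\sum_k\|\cdot\|_k^2. \tag{5}
$$

The positive measure $d\Phi$ includes flux and parton densities. The matrix $E_k(\Phi)\ge0$ acts on helicity and colour, and describes decays, showering, detector response and selection. It can represent any multivariate classifier. We require that $d\Phi$ and $E_k$ do not depend on the VLQ parameters, so the QCD scales must be kinematic, as in Refs. [2,3]. We also assume cuts for which $\mathcal A_0$ and the numerators have finite norm.

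**The parameterisation.** Choose $n$ distinct reference values $\mu_1,\dots,\mu_n$ in the lower half-plane. Define the reference amplitudes $\mathcal A_{pj}=\mathcal A_p[R_{\mu_j}]$ and the *reduced cross-section matrix*

$$
(\hat\Sigma_k)_{IJ}=\int d\Phi\;\mathcal A_I^\dagger E_k\,\mathcal A_J,\qquad I,J\in\{0\}\cup\{(p,j)\}. \tag{6}
$$

It is positive semidefinite, gauge invariant and independent of the model. Define also

$$
\mathcal B(z)=\prod_{j=1}^n\frac{z-\mu_j}{z-\bar\mu_j},\qquad 
\ell_j(\mu)=\frac{\mathcal B(\mu)}{(\mu-\mu_j)\,\mathcal B'(\mu_j)}. \tag{7}
$$

Note that $|\mathcal B|=1$ on the real axis and $|\mathcal B|<1$ below it.

Our main result is that the cross-sections

$$
\boxed{\;\tilde\sigma_k=g^\dagger\hat\Sigma_k\,g,\qquad g_0=1,\qquad g_{pj}=\int d\lambda_p\,\ell_j=u_p^\dagger\,\ell_j(\mathsf M_p)\,v_p\;} \tag{8}
$$

satisfy, for every model and every selection,

$$
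\boxed{\;\sum_k\left(\sqrt{\sigma_k}-\sqrt{\tilde\sigma_k}\right)^2\le\delta^2,\qquad 
\delta=\sum_p\int d|\lambda_p|(\mu)\;|\mathcal B(\mu)|\,\Lambda_p(\mu)\;} \tag{9}
$$

where

$$
\Lambda_p(\mu)=\sum_c\big\|N_{pc}R_\mu(x_c)\big\|
+\sum_d\Big\|N'_{pd}R_\mu(x_d)\big(|R_\mu(x'_d)|+|\mathcal B[x_d,x'_d]|\big)\Big\|. \tag{10}
$$

In the 5FS only the first sum is needed, and each of its terms is the square root of the fiducial cross-section of one term of Eq. (4). In the 4FS the second sum grows at most linearly with $n$, because $|\mathcal B[x,x']|\le\sup_{\mathbb R}|\mathcal B'|\le\sum_j2/|{\rm Im}\,\mu_j|$.

**Derivation.** Consider $R_\mu(x)\,[1-\mathcal B(\mu)/\mathcal B(x)]$ as a rational function of $x$, with $\mu$ different from the reference values. It is regular at $x=\mu$ and vanishes at infinity. Its only poles are simple ones at the $\mu_j$, with residues $\ell_j(\mu)$. Therefore

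$$
R_\mu(x)-\sum_j\ell_j(\mu)R_{\mu_j}(x)=\frac{\mathcal B(\mu)}{\mathcal B(x)}\,R_\mu(x), \tag{11}
$$

which extends to $\mu=\mu_j$ by continuity. The relative error on the propagator thus has modulus exactly $|\mathcal B(\mu)|$ at every real virtuality, whether on the peak, in the tails or in the $t$-channel.

Let $\tilde{\mathcal A}=\sum_Ig_I\mathcal A_I$, so that $\tilde\sigma_k=\|\tilde{\mathcal A}\|_k^2$. Equations (3), (4) and (11) give

$$
\mathcal A-\tilde{\mathcal A}=\sum_p\int d\lambda_p(\mu)\;\mathcal B(\mu)\,\mathcal A_p[R_\mu/\mathcal B]. \tag{12}
$$

In the first sum of Eq. (4), $1/\mathcal B(x_c)$ is a phase and does not change the norm of a term. In the second sum we use

$$
(R_\mu/\mathcal B)[x,x']=-\frac{R_\mu(x)R_\mu(x')}{\mathcal B(x')}-\frac{R_\mu(x)\,\mathcal B[x,x']}{\mathcal B(x)\mathcal B(x')}.
$$

It follows that $\|\mathcal A_p[R_\mu/\mathcal B]\|\le\Lambda_p(\mu)$, and so $\|\mathcal A-\tilde{\mathcal A}\|\le\delta$. Finally, the triangle inequality gives $|\sqrt{\sigma_k}-\sqrt{\tilde\sigma_k}|\le\|\mathcal A-\tilde{\mathcal A}\|_k$. Squaring and summing over $k$ proves Eq. (9).

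**Off-diagonal widths.** When two poles nearly coincide, their residues can be large, and Eq. (9) becomes weak. A bound without residues follows from the Crouzeix–Palencia theorem [16]. It states that $\|f(\mathsf M)\|_{\rm op}\le(1+\sqrt2)\max_{W(\mathsf M)}|f|$ for every $f$ holomorphic near the numerical range $W(\mathsf M)=\{z^\dagger\mathsf Mz:z^\dagger z=1\}$.

Suppose that $W(\mathsf M_p)$ lies in the open lower half-plane. Let $f(\mu)$ be the scalar product of an arbitrary unit-norm amplitude with $\mathcal B(\mu)\mathcal A_p[R_\mu/\mathcal B]$. The corresponding component of the $p$-th term of Eq. (12) is $u_p^\dagger f(\mathsf M_p)v_p$, and $|f|\le|\mathcal B|\Lambda_p$. Hence Eq. (9) also holds with

$$
\delta=(1+\sqrt2)\sum_p|u_p|\,|v_p|\max_{\mu\in W(\mathsf M_p)}|\mathcal B(\mu)|\,\Lambda_p(\mu), \tag{13}
$$

where $|u_p|$ and $|v_p|$ are Euclidean lengths. The constant does not depend on the number of VLQs.

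## 3 Phenomenological analysis

### 3.1 Reference benchmarks

Write $\mu=e^{t-iy}$, so that $\tan y=\Gamma/M$ and $e^t=M^2/\cos y$. We wish to cover the region

$$
\Omega=\{t_-\le t\le t_+,\ \ \alpha\le y\le\beta\},\qquad \Delta=t_+-t_->0,\qquad 0<\alpha\le\beta\le\pi/4.
$$

If $|\mathcal B|\le\epsilon$ on $\Omega$ and all poles lie in $\Omega$, Eq. (9) gives

$$
\delta\le\epsilon\sqrt{\sigma_*},\qquad \sqrt{\sigma_*}=\sum_{p,a}|w_{pa}|\,\Lambda_p(\mu_a). \tag{14}
$$

In the 5FS, $\sigma_*$ is the signal cross-section that would result if all terms interfered constructively. It contains no SM background. It equals the signal for one VLQ and one topology, but can exceed it considerably when there are strong cancellations.

Choose a margin $\rho>0$ for which

$$
\zeta\equiv\pi-\beta-\sin\beta\left[\frac1{e^\rho-1}+\frac1{e^{\rho+\Delta}-1}\right]>0.
$$

Take reference VLQs with the smallest width-to-mass ratio and with masses in geometric progression:

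$$
\mu_j=e^{t_j-i\alpha},\qquad t_j=t_--\rho+(j-1)h,\qquad h=\frac{\Delta+2\rho}{n-1}\le1.
$$

Then $\max_\Omega|\mathcal B|\le2.01\,e^{-2\alpha\zeta/h}$, so that the accuracy $\epsilon$ is reached when

$$
n\ \ge\ 1+\frac{\Delta+2\rho}{2\alpha\zeta}\,\ln\frac{2.01}{\epsilon}. \tag{15}
$$

**Derivation.** One has $-\ln|\mathcal B(e^{t-iy})|=\sum_{j=1}^n\Theta_y(t-t_j)$, with

$$
\Theta_y(\tau)=\frac12\ln\left[1+\frac{\sin y\,\sin\alpha}{\sinh^2\frac\tau2+\sin^2\frac{y-\alpha}2}\right]\le\frac{\sin y\,\sin\alpha}{2\sinh^2\frac\tau2}. \tag{16}
$$

Let $U(t,y)$ be the same sum extended to all integers $j$. It has period $h$ in $t$ and vanishes at $y=0$ and $y=\pi$. Between these lines it is harmonic, except for logarithmic singularities at $(t_j,\alpha)$. The function

$$
U_0=\frac12\ln\frac{\sin^2a+\sinh^2b_+}{\sin^2a+\sinh^2b_-},\qquad a=\frac{\pi(t-t_1)}h,\qquad b_\pm=\frac{\pi(y\pm\alpha)}h,
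$$

equals $\ln|\sin(a+ib_+)/\sin(a+ib_-)|$. It is therefore harmonic with the same period and singularities, and it vanishes at $y=0$. At $y=\pi$ we have $2b_-\ge3\pi^2/2$, so

$$
U_0\le\ln\frac{\sinh b_+}{\sinh b_-}\le\frac{2\pi\alpha}h+10^{-6}.
$$

The maximum principle then gives $U\ge U_0-(y/\pi)(2\pi\alpha/h+10^{-6})$ throughout the strip. For $y\ge\alpha$ we also have $U_0\ge\ln(\cosh b_+/\cosh b_-)\ge2\pi\alpha/h-\ln2$. Consequently

$$
U\ge\frac{2\alpha(\pi-y)}h-\ln2.01. \tag{17}
$$

It remains to subtract the terms with $j<1$ or $j>n$. Put $z=t-t_-\in[0,\Delta]$. Comparing the decreasing bound in Eq. (16) with its integral shows that these terms sum to at most

$$
\frac{2\alpha\sin y}h\left[\frac1{e^{\rho+z}-1}+\frac1{e^{\rho+\Delta-z}-1}\right].
$$

This is convex in $z$ and so is largest at the endpoints. Subtracting it from Eq. (17) and using $y\le\beta$ proves the claim.

For small $\alpha$ the constant improves if two such sets are combined, which is allowed because each factor of $\mathcal B$ has modulus below one. Cover $\alpha\le y\le\sqrt\alpha$ with $\rho=\alpha^{1/4}$, for which $\zeta=\pi-O(\alpha^{1/4})$. Cover $\sqrt\alpha\le y\le\beta$ with $\rho=1$, which takes only $O(\alpha^{-1/2}\ln(2.01/\epsilon))$ further points. At fixed $\Delta$ and $\beta$, it therefore suffices to take

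$$
n=\frac{\Delta}{2\pi\alpha}\left[1+O(\alpha^{1/4})\right]\ln\frac{2.01}\epsilon. \tag{18}
$$

### 3.2 Reinterpretation of experimental data

An experiment would publish the $\hat\Sigma_k$ together with its data and reducible backgrounds. All entries can be evaluated on one positively weighted event sample. The derivation of Eq. (9) holds for that discrete measure too, so Eq. (8) reproduces, within $\delta$, the result of reweighting the sample directly to the model.

The error also controls the statistical conclusion. Let the counts in disjoint bins be independent Poisson variables with means $Y_k=L\sigma_k+B_k$, where $L$ is the luminosity and $B_k\ge0$ the reducible background. Let $\tilde Y_k=L\tilde\sigma_k+B_k$. Then, for every set $\mathcal S$ of experimental outcomes, the exact and approximate probabilities obey

$$
|P(\mathcal S)-\tilde P(\mathcal S)|\le\sqrt L\;\delta. \tag{19}
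$$

To prove this, note that adding $B_k$ cannot increase a difference of square roots. Summing the Poisson series and using Eq. (9),

$$
O\equiv\sum_{\rm outcomes}\sqrt{P\tilde P}=\exp\Big[-\frac12\sum_k\big(\sqrt{Y_k}-\sqrt{\tilde Y_k}\big)^2\Big]\ge e^{-L\delta^2/2}.
$$

The Cauchy–Schwarz inequality then gives $\frac12\sum|P-\tilde P|\le\sqrt{1-O^2}\le\sqrt L\,\delta$, which implies Eq. (19).

Thus any test with a 5% probability of false exclusion under Eq. (8) has at most $5\%+\sqrt L\,\delta$ under the exact tree-level prediction. This holds for any binning and any size of the background, at each fixed value of the nuisance parameters. For example, $L\sigma_*=100$ events and $\epsilon=10^{-3}$ allow a shift of at most one percentage point.

**Interfering couplings.** Consider $b\bar b\to bW^+\bar t$, the process used in Ref. [1] to illustrate the failure of factorisation. Take a massless $b$ and any number of $T$ quarks with diagonal widths and real left-handed couplings $c_{W,a}$ and $c_{Z,a}$. Two labels $p$ contribute, and

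$$
g=\Big(1,\ \ \sum_ac_{W,a}^2\,\ell_j(\mu_a),\ \ \sum_ac_{W,a}c_{Z,a}\,\ell_j(\mu_a)\Big).
$$

One matrix of dimension $2n+1$ per bin then contains the interference between $W$ and $Z$ exchange, between different $T$ quarks, and with the SM, for all masses and widths in $\Omega$.

**Width schemes.** The running width of Ref. [2] needs no new matrix. By the identity of Ref. [17],

$$
\frac1{x-M^2+ix\Gamma/M}=\frac{w}{x-wM^2},\qquad w=\frac1{1+i\Gamma/M},
$$

so it is of the form (3). Keeping a real mass in the propagator numerator likewise changes only a residue. Diagrams with one VLQ propagator are then those of the scheme in question, while Eq. (2) completes the gluon-emission diagrams as gauge invariance requires.

### 3.3 Resonant production and the reduced cross-section $\hat\sigma$

Suppose now that the signal amplitude is a single resonant term $NF(x)$, and consider one bin. Let $d\nu(x)\ge0$ be the distribution in $x$ of $N^\dagger EN\,d\Phi$. For unit residue, the fiducial reduced cross-section is $\hat\sigma(\mu)=\int d\nu\,|R_\mu|^2$.

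For several VLQs the pure signal is $\sum_{a,a'}w_a\bar w_{a'}K(\mu_a,\mu_{a'})$. Partial fractions give

$$
K(\mu,\mu')\equiv\int d\nu\,R_\mu\overline{R_{\mu'}}=\frac{G(\mu)-\overline{G(\mu')}}{\mu-\bar\mu'},\qquad G(\mu)=\int\frac{d\nu(x)}{x-\mu}. \tag{20}
$$

Put $\xi=M^2$, $\chi=M\Gamma$ and $\phi=\chi\hat\sigma$. Setting $\mu'=\mu$ shows that ${\rm Im}\,G=-\phi$. As $G$ is holomorphic in $\mu=\xi-i\chi$, the function $\phi$ is harmonic, and $d\,{\rm Re}\,G=\partial_\chi\phi\,d\xi-\partial_\xi\phi\,d\chi$. Therefore

$$
K(\mu,\mu')=\frac{\displaystyle\int_{\mu'}^{\mu}\big(\partial_\chi\phi\,d\xi-\partial_\xi\phi\,d\chi\big)-i\,[\phi(\mu)+\phi(\mu')]}{\xi-\xi'-i(\chi+\chi')}, \tag{21}
$$

along any path with $\chi>0$. The single-VLQ map $\hat\sigma(M,\Gamma)$ thus determines the interference between any two VLQs in this channel. The relation is exact for all positive widths, all mass splittings and all selections.

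Equation (20) also shows that the signal block of $\hat\Sigma$ is fixed by only $2n-1$ real numbers. These are the values $G(\mu_j)$, up to a common real constant.

#### 3.3.1 The minimal amount of information

Consider any method of presenting results which assigns $m\ge1$ real numbers to a selection, continuously on each finite-dimensional family of selections. The numbers could be grid values, fit coefficients or network weights, and the rule which reconstructs $\hat\sigma$ from them is arbitrary. Assume that the virtualities $e^{t_-}\le x\le e^{t_+}$ are populated before the selection.

If the method has relative error at most $\eta$ on $\Omega$ for every selection, then

$$
\eta\ \ge\ \frac{1-\alpha/\pi}{\cosh(\pi\alpha m/\Delta)}. \tag{22}
$$

**Derivation.** Put $h=\Delta/m$ and $x_l=e^{t_-+lh}$ for $l=0,\dots,m$. For a measure with mass $x_l\nu_l\ge0$ at each $x_l$,

$$
2x_j\,\hat\sigma(x_je^{-i\alpha})=\sum_lT_{jl}\,\nu_l,\qquad T_{jl}=f\big((j-l)h\big),\qquad f(\tau)=\frac1{\cosh\tau-\cos\alpha}.
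$$

Up to a common normalisation, such measures are limits of selections which accept narrow windows in $x$. Finite windows change $T$ by an arbitrarily small amount, so it suffices to treat the limit.

To each unit vector $z\in\mathbb R^{m+1}$ associate the weights $\nu_l=|z_l|+z_l$. By the Borsuk–Ulam theorem, a continuous map from the sphere $S^m$ to $\mathbb R^m$ takes equal values at some pair $\pm z$. These two selections receive the same prediction, which must be within relative error $\eta$ of both true values. Hence

$$
\Big|\sum_lT_{jl}z_l\Big|\le\eta\sum_lT_{jl}|z_l|\qquad\text{for all }j.
$$

Taking Euclidean norms, $\eta$ is at least the ratio of the smallest to the largest singular value of $T$.

The eigenvalues of the symmetric Toeplitz matrix $T$ lie between the extremes of its symbol, which by Poisson summation is

$$
\sum_{l\in\mathbb Z}f(lh)\,e^{-il\theta}=\frac1h\sum_{l\in\mathbb Z}\hat f\Big(\frac{\theta+2\pi l}h\Big),\qquad 
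\hat f(\omega)=\frac{2\pi}{\sin\alpha}\,\frac{\sinh[(\pi-\alpha)\omega]}{\sinh\pi\omega}.
$$

Because $1-e^{-s}$ is increasing and concave, the ratio of hyperbolic sines lies between $(1-\alpha/\pi)e^{-\alpha|\omega|}$ and $e^{-\alpha|\omega|}$. Moreover, for $0\le\theta\le2\pi$,

$$
\sum_{l\in\mathbb Z}e^{-\alpha|\theta+2\pi l|/h}=\frac{\cosh[\alpha(\pi-\theta)/h]}{\sinh(\pi\alpha/h)}.
$$

The symbol is therefore positive, and the ratio of its minimum to its maximum is at least $(1-\alpha/\pi)/\cosh(\pi\alpha/h)$. This proves Eq. (22).

Now take any $n$ reference VLQs, with any coefficient functions, which reproduce the propagator to relative accuracy $\epsilon$ on $\Omega$. By Eq. (20), they define a method with $m=2n-1$ and $\eta=2\epsilon+\epsilon^2$. For $\eta\le1-\alpha/\pi$ it is thus necessary that

$$
2n-1\ \ge\ \frac{\Delta}{\pi\alpha}\,{\rm arccosh}\,\frac{1-\alpha/\pi}{2\epsilon+\epsilon^2}. \tag{23}
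$$

Equations (18) and (23) agree as $\alpha,\epsilon\to0$. The minimal number of reference VLQs is therefore

$$
n_{\min}=[1+o(1)]\;\frac{\Delta}{2\pi\alpha}\,\ln\frac1\epsilon. \tag{24}
$$

For the pure resonant signal, Eq. (22) says more: no continuous method can use asymptotically fewer than our $2n-1$ numbers per bin.

Table 1 evaluates the two bounds for the range scanned in Ref. [1].

| Smallest $\Gamma/M$ | Sufficient $n$, $\epsilon=10^{-2}$ | Necessary $n$, $\epsilon=10^{-2}$ | Sufficient $n$, $\epsilon=10^{-3}$ | Necessary $n$, $\epsilon=10^{-3}$ |
|---|---|---|---|---|
| 20% | 23 | 10 | 32 | 15 |
| 10% | 44 | 19 | 63 | 28 |
| 5% | 87 | 37 | 124 | 55 |
| 1% | 427 | 183 | 612 | 274 |

*Table 1: Equations (15) and (23) for a region $\Omega$ containing $600\le M\le2000$ GeV and widths up to $\Gamma/M=40\%$. The parameters are $\Delta\simeq2.482$, $\beta=\arctan0.4$ and $\rho=1/2$, for which $\zeta\simeq2.169$.*

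## 4 Conclusions

We have shown that the reduced cross-sections of Refs. [1–3], which are functions of mass and width, can be replaced by one constant matrix per bin. It describes any number of VLQs and all their interference terms in a gauge-invariant way. Its error is bounded for arbitrary selections, decreases exponentially with the number of reference VLQs, and limits the change in any confidence level. For resonant production, Eq. (21) obtains the interference between VLQs from the single-VLQ map alone.

The results have definite limits. They hold at tree level, for diagrams with one VLQ line, and do not replace the NLO corrections of Ref. [2]. The matrix grows as the smallest width decreases. Equation (22) shows that this is unavoidable for arbitrary selections, although a particular detector with finite resolution may allow a smaller matrix. When non-resonant terms are present, our optimality statement concerns the number of reference VLQs and not the number of matrix entries. We have not evaluated $\hat\Sigma_k$ for any search, since that requires event simulation.
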